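# Fortification beyond the 1/δ barrier, and near-perfect parallel repetition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhangale, Saptharishi, Varma and Venkat showed that a two-prover game can be made robust on all rectangles of density δ by asking each prover for O(1/(ε²δ)) labels. They also showed that every fortifier has degree Ω(1/(εδ)).

We show that, for fixed ε, a game with n questions can be fortified using n^r questions and O(r)·δ^{−O(1/r)} labels. This holds for any fixed number of provers. The exponent is optimal up to a constant factor among constructions in which provers label lists of original questions. At linear size we construct fortifiers of optimal degree.

The same method shows that one concatenation with constant-degree expanders fortifies a game for all numbers of repetitions at once. If the game has value v, the k-fold repetition of the concatenated game has value at most (v+ε)^k for every k, again for any number of provers. Earlier fortification theorems needed degree exponential in k and had an additive error.

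## 1. Introduction

### 1.1 Definitions

A game G with t ≥ 2 players has question sets $X_j$ of size at most $n$, answer sets $A_j$, a distribution $\mu$ on $\prod_j X_j$, and an acceptance probability $V(x,a)\in[0,1]$. We write
$$v=\operatorname{val}(G),\qquad s=\prod_j|A_j|,$$
and $G^k$ for the k-fold parallel repetition. As in [BSVV], games are **regular**: each marginal of $\mu$ is uniform. All norms are taken with respect to probability measures, uniform unless stated otherwise.

In a **list game** over G, player j has a question set $W_j$. Each $w\in W_j$ has a list $N(w)\subseteq X_j$ of size at most D. The verifier samples $(x,w)$ from a joint distribution in which $x\sim\mu$ and $x^j\in N(w^j)$. Player j sees only $w^j$ and labels all of $N(w^j)$. The verifier applies V to the labels of $x^1,\dots,x^t$. The new alphabets have size at most $|A_j|^D$, and we call D the **list size**.

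A list game is a **(δ,ε)-fortification** of G if:

- each $w^j$ is uniform on $W_j$, and the value of the list game is v;
- for all sets $S_j\subseteq W_j$ of density at least δ, the event $w\in\prod_jS_j$ has positive probability, and the game conditioned on it has value at most $v+\varepsilon$.

For t = 2, the second condition is the (δ,ε)-robustness of [BSVV].

A biregular bipartite multigraph on $(W,X)$ defines an operator $Kf(x)=\mathbb E[f(w)\mid x]$, where w is a random neighbour of x. The graph is a **λ-expander** if $\|Kf-\mathbb Ef\|_2\le\lambda\|f\|_2$ for all f. For every $|X|$ and λ, such graphs exist with $|W|=|X|$ and degree $O(\lambda^{-2})$, and they can be constructed in polynomial time [MSS, Coh].

Given biregular graphs $H_j$ on $(W_j,X_j)$, the **concatenation** $G^H$ is the following list game. The verifier samples $x\sim\mu$ and then independent random neighbours $w^j$ of $x^j$. The lists are the neighbourhoods. The value of $G^H$ is v.

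### 1.2 Previous results

**Robustness.** Moshkovitz [Mos] introduced fortification. The main result of [BSVV, Corollary 1.7] is that, for t = 2, concatenation with λ-expanders is (δ,4ε)-robust when $\lambda<\varepsilon\sqrt\delta$. This gives
$$D=O(1/(\varepsilon^2\delta)).$$
They also show that their *fortifiers* (defined in Section 7) need degree $\Omega(1/(\varepsilon\delta))$ and, by [RT], degree $\Omega(\varepsilon^{-2}\log(1/\delta))$. Bavarian, Vidick and Yuen [BVY1] extended fortification to general, multiplayer and entangled games. Their two-player theorem again needs $\lambda=O(\varepsilon\sqrt\delta)$.

For two players, the conditioning lemma of Raz and Holenstein [Raz, Hol] gives a related guarantee. Testing one random coordinate of $G^r$ is sound on rectangles of probability δ once r is of order $\varepsilon^{-2}\log(1/\delta)$. The exponent of the size then grows as δ → 0.

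**Repetition.** The fortification theorems of [Mos, BSVV, BVY1] bound the repeated value by $(v+\varepsilon)^k$ plus an additive error. They need δ exponentially small in k. So the degree is exponential in k, and the alphabet is doubly exponential in k.

Known bounds that hold for all k have weaker rates or apply to special games.

- For general two-player games, the exponent is divided by $\log s$ [Raz, Hol, BG].
- Projection games admit alphabet-free bounds, which improve on expanders [RR, DS].
- For t ≥ 3, anchored and connected games have exponential decay, at rates that deteriorate with s [BVY2, DHVY]. Exponential decay was recently proved for XOR games and is open in general; see [BM].

### 1.3 New results

Below, C is a sufficiently large absolute constant and $0<\varepsilon,\delta\le1/2$.

**Theorem 1 (beyond 1/δ).** For every integer $r\ge C\varepsilon^{-1}\log(1/\varepsilon)$, every t-player game has a (δ,ε)-fortification with at most $n^r$ questions per player and list size
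$$D\le r\,(t/\varepsilon)^{Ct}\;\delta^{-Ct^2\log(1/\varepsilon)/(\varepsilon r)}.$$

Fix t, ε and any α > 0. Then list size $O(\delta^{-\alpha})$ is achievable at polynomial size, with the exponent of the size independent of δ. Taking r of order $\log(1/\delta)$ gives list size $O(\log(1/\delta))$.

The next theorem shows that the exponent of 1/δ must be of order 1/r.

**Theorem 2 (lower bound).** There are an absolute constant c > 0 and an infinite family of two-player projection games $G_n$, with s = 8, such that the following holds. For every integer r ≥ 1, every δ and all sufficiently large n, every (δ,1/100)-fortification of $G_n$ with at most $n^{r+1/2}$ questions per player has
$$D\ge c\,\delta^{-1/(2r)}.$$

At linear size, we close the gap between the upper and lower bounds of [BSVV] on the degree of fortifiers.

**Theorem 3 (optimal fortifiers).** Every two-player game has a (δ,ε)-fortification, obtained by concatenation with explicit fortifiers, with $O_{\varepsilon,\delta}(n)$ questions and
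$$D=O\!\left(\frac1{\varepsilon\delta}+\frac{\log(1/\delta)}{\varepsilon^2}\right).$$

Finally, for the construction of [BSVV] itself, we remove both the dependence on k and the additive error.

**Theorem 4 (one fortification for all k).** Let G be a t-player game, and let the $H_j$ be λ-expanders with
$$\lambda\le\big(\varepsilon/(ts)\big)^{Ct\varepsilon^{-2}\log(1/\varepsilon)}.$$
Then for **every** k ≥ 1,
$$v^k\le\operatorname{val}\big((G^H)^k\big)\le(v+\varepsilon)^k.$$

The degree needed is independent of n and k. Answers in the repeated game therefore have length O(k), where the earlier fortification theorems needed length exponential in k.

For two players we prove a sharper bound, which is also useful when v is small.

**Theorem 5.** Let t = 2 and let $H_1,H_2$ be λ-expanders, with $0<\lambda\le1$. For all k ≥ 1 and $0<\theta<1$,
$$\operatorname{val}\big((G^H)^k\big)\le\Big(s^\theta\big(v+9\lambda^{\theta/2}\big)\Big)^k.$$
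In particular, if $v\le u$ and $1/s\le u\le1/2$, then degree $s^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ gives value at most $u^{(1-\varepsilon)k}$ for all k. For $\varepsilon\le1/4$, degree $\Omega(s^{1/8})$ is necessary for this conclusion in the worst case.

We do not claim that the dependence on ε in Theorems 1, 4 and 5 is optimal. Theorem 4 concerns the concatenated game, so it does not settle parallel repetition for unmodified multiplayer games.

### 1.4 Method and credit

We use many copies of $G^H$, some of which are dummies whose questions are independent across players. Turning a dummy copy into a real one creates a definite amount of *losing* probability inside any product set (Lemma 6). The *total* probability of the product set is close to a low-degree polynomial in the number of real copies, so it cannot grow quickly (Lemma 7). Subtracting the first quantity from the second bounds the winning probability.

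Dummy copies go back to Feige and Kilian [FK1], and the use of entropy across coordinates to Raz [Raz]. Conditioning only on the tested labels is from [BVY1]. A related polynomial extrapolation appears, for two-player entangled games, in [Ent]. Section 5 combines tensorization in the spirit of [DS] with Raz's device of revealing one player's question. Section 6 builds on the "softness" argument of [FK2] and the neighbourhood sets of [BSVV, Appendix B].

## 2. A fortification inequality for many coordinates

Fix G and λ-expanders $H_j$, with operators $K_j$.

For $J\subseteq[m]$, let $P_J$ be the following distribution on m independent coordinates.

- A coordinate $i\in J$ is **live**: $(x_i,w_i)$ is sampled as in $G^H$.
- A coordinate $i\notin J$ is a **dummy**: $w_i^1,\dots,w_i^t$ are independent and uniform.

Player j sees $w^j=(w^j_1,\dots,w^j_m)$, which is always uniform on $W_j^m$. A *strategy* assigns a label $\alpha_i^j(w^j,x)\in A_j$ to every $x\in N(w_i^j)$. For a live coordinate i, put
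$$V_i=V\big(x_i,(\alpha^j_i(w^j,x_i^j))_{j\le t}\big).$$

A **box** is a set $B=\prod_jS_j$ with $S_j\subseteq W_j^m$. Given a box and a strategy, define
$$p_l=\mathop{\mathbb E}_{|J|=l}P_J(B),\qquad q_l=\mathop{\mathbb E}_{|J|=l,\ i\notin J}\ \mathbb E_{P_{J\cup\{i\}}}[1_BV_i],$$
where J and i are uniform. Note that $p_0$ is the product of the densities of the $S_j$. We use the convention $0\ln(1/0)=0$.

**Lemma 6 (losing probability).** If $\lambda\le e^{-2}$ and $0\le l<m$, then
$$p_{l+1}-q_l\ \ge\ (1-v-t\sqrt\lambda)\,p_l-\frac{2p_l\ln(1/p_l)}{(m-l)\ln(1/\lambda)}.$$

*Proof.* First let l = 0. We may assume that every $S_j$ is nonempty, since otherwise both sides vanish.

Let $\phi_{j,i}$ be the density of $w_i^j$, relative to the uniform measure, when $w^j$ is uniform on $S_j$. Put $d_{j,i}=\mathbb E[\phi_{j,i}\ln\phi_{j,i}]$. Subadditivity of entropy gives
$$\sum_{j,i}d_{j,i}\le\ln(1/p_0).\tag{1}$$

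Fix j and i, and write $\phi=\phi_{j,i}$. The function $\phi\ln\phi-\phi+1$ is nonnegative and has mean $d_{j,i}$. Where $\phi>1/\lambda$, it is at least $\frac12\phi\ln(1/\lambda)$. Hence $\phi'=\phi\,1_{\phi\le1/\lambda}$ satisfies
$$1-\mathbb E\phi'\le \frac{2d_{j,i}}{\ln(1/\lambda)},\qquad \|\phi'\|_2\le\lambda^{-1/2}.$$
Since $K_j\phi\ge K_j\phi'$, expansion gives
$$\mathbb E(1-K_j\phi)_+\le1-\mathbb E\phi'+\|K_j\phi'-\mathbb E\phi'\|_2\le\frac{2d_{j,i}}{\ln(1/\lambda)}+\sqrt\lambda.\tag{2}$$

Under $P_{\{i\}}$, given $x_i=x$, the players' questions are independent, and the law of $w^j$ depends only on $x^j$. The conditional probability of B is $p_0\prod_jK_j\phi_{j,i}(x^j)$.

Consider the following randomized strategy for G. On question $x^j$, player j samples $w^j$ from this law conditioned on $S_j$, and answers $\alpha_i^j(w^j,x^j)$. If the conditioning is impossible, the player answers arbitrarily. Let $\ell(x)\in[0,1]$ be the probability that this strategy loses on x. Then $\mathbb E_\mu\ell\ge1-v$.

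For nonnegative numbers $F_j$ we have $\prod_jF_j\ge1-\sum_j(1-F_j)_+$. Therefore
$$\mathbb E_{P_{\{i\}}}[1_B(1-V_i)]=p_0\,\mathbb E_\mu\Big[\ell(x)\prod_jK_j\phi_{j,i}(x^j)\Big]\ge p_0\Big(1-v-\sum_j\mathbb E(1-K_j\phi_{j,i})_+\Big).$$
Averaging over i and applying (1) and (2) proves the case l = 0.

For general l, fix J of size l and all the data in its coordinates. The box restricts to a box in the other m − l coordinates. The quantities $p_0,p_1,q_0$ of the restricted box average to $p_l,p_{l+1},q_l$ respectively. Apply the case l = 0 and use the concavity of $u\ln(1/u)$. ∎

**Lemma 7 (slow growth).** Let $\lambda\le 1$ and $\eta=2t\lambda^{1/t}$. Let $1\le h\le m$ be an integer with $e\eta m/h\le1/2$. Then for all $0\le l\le m$,
$$p_l\le(2em/h)^h\max_{d\le h}p_d+(e\eta m/h)^h.$$

*Proof.* Let $E_j$ map a function on $W_j$ to its mean, viewed as a constant function on $X_j$. Put $R_j=K_j-E_j$. Both $K_j$ and $E_j$ are contractions in $L^2$ and in $L^\infty$. The operator $R_j$ has norm at most λ in $L^2$ and at most 2 in $L^\infty$. These norm bounds multiply under tensor products.

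We have
$$P_J(B)=\mathbb E_{x\sim\mu^m}\prod_j\big((T_{j,1}\otimes\dots\otimes T_{j,m})1_{S_j}\big)(x^j),$$
where $T_{j,i}=K_j$ for $i\in J$, and $T_{j,i}=E_j$ otherwise. In each live coordinate, substitute the telescoping identity
$$K_1\otimes\dots\otimes K_t=E_1\otimes\dots\otimes E_t+\sum_{j=1}^tE_1\otimes\dots\otimes E_{j-1}\otimes R_j\otimes K_{j+1}\otimes\dots\otimes K_t.$$
This gives $P_J(B)=\sum_{I\subseteq J}\gamma_I$, where I is the set of coordinates that use a term of the sum over j. The number $\gamma_I$ does not depend on J, and it is a sum of $t^{|I|}$ terms.

In each such term, every coordinate of I assigns an operator $R_j$ to exactly one player. Some player receives at least $|I|/t$ of them. That player's factor has $L^2$ norm, and hence $L^1$ norm, at most $\lambda^{|I|/t}$. The product of the other factors is bounded in absolute value by $2^{|I|}$. Thus $|\gamma_I|\le\eta^{|I|}$.

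Let $\gamma_d$ be the average of $\gamma_I$ over $|I|=d$. Then
$$p_l=\sum_{d\le l}\binom ld\gamma_d,\qquad\text{and so}\qquad\gamma_d=\sum_{l\le d}(-1)^{d-l}\binom dl p_l.$$
For $d\le h$, the second formula gives $|\gamma_d|\le2^h\max_{l\le h}p_l$. Together with $\sum_{d\le h}\binom md\le(em/h)^h$, this yields the first term of the claimed bound. The terms with $d>h$ contribute at most $\sum_{d>h}(e\eta m/h)^d\le(e\eta m/h)^h$. ∎

For $0<\varepsilon\le1/10$, put
$$\tau=\frac{\varepsilon}{25\ln(1/\varepsilon)},\qquad L=\lfloor m/2\rfloor,$$
and define
$$\Psi=\sum_{l=0}^Le^{-\varepsilon l}p_l,\qquad\Psi^+=\sum_{l=0}^Le^{-\varepsilon l}p_{l+1},\qquad Q=\sum_{l=0}^Le^{-\varepsilon l}q_l.$$

**Proposition 8.** Suppose that $0<\varepsilon\le1/10$, $m\ge1/\tau$, $0<\zeta<1$, and
$$\lambda\le\Big(\frac{\tau}{22t}\,\zeta^{2/(\tau m)}\Big)^t.\tag{3}$$
Then for every box and every strategy:

(a) $p_l\le e^{\varepsilon m/4}\Psi+\zeta$ for all $0\le l\le m$;

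(b) $Q\le(v+5\varepsilon)\Psi+2\zeta$;

(c) $\Psi^+\ge(1-2\varepsilon)\Psi-\zeta$.

*Proof.* Take $h=\lfloor\tau m\rfloor$, so that $\tau m/2\le h\le L$. By (3),
$$e\eta m/h\le4et\lambda^{1/t}/\tau\le\tfrac12\zeta^{2/(\tau m)}.$$
So Lemma 7 applies, and its last term is at most ζ. Also $\max_{d\le h}p_d\le e^{h}\Psi$. The function $u\ln(2e^2/u)$ increases on (0,1], and $\ln(2e^2/\tau)\le5\ln(1/\varepsilon)$. Hence
$$(2e^2m/h)^h\le e^{m\tau\ln(2e^2/\tau)}\le e^{\varepsilon m/4}.$$
This proves (a).

Since $m\ge1/\tau$, we have $e^{-\varepsilon L}e^{\varepsilon m/4}\le e^{\varepsilon/2}e^{-\varepsilon m/4}\le\varepsilon$. Shifting the index and using (a),
$$\Psi^+\le e^\varepsilon\Psi+e^{-\varepsilon L}p_{L+1}\le(1+3\varepsilon)\Psi+\zeta.\tag{4}$$

Next, (3) and $t\ge2$ imply
$$t\sqrt\lambda\le\varepsilon,\qquad\ln(1/\lambda)\ge4,\qquad\ln(1/\lambda)\ge\frac{4\ln(1/\zeta)}{\tau m}.$$
We also have $u\ln(1/u)\le u\ln(1/\zeta)+\zeta$ for all $u\ge0$. For $l\le L$ we have $m-l\ge m/2$, so Lemma 6 gives
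$$p_{l+1}-q_l\ge(1-v-2\varepsilon)p_l-\zeta/m.$$
Summing with weights $e^{-\varepsilon l}$,
$$\Psi^+-Q\ge(1-v-2\varepsilon)\Psi-\zeta.\tag{5}$$
Now (4) and (5) give (b).

The quantities Ψ and Ψ⁺ do not depend on V. Applying (5) to the predicate $V\equiv0$, for which $v=Q=0$, gives (c). ∎

## 3. Proof of Theorem 1

Let $\varepsilon\le1/10$, $m=r\ge1/\tau$ and $\zeta=\varepsilon\delta^t$. Let λ be the right side of (3). Take λ-expanders with $|W_j|=|X_j|$ and degree $O(\lambda^{-2})$. The verifier acts as follows.

1. Choose $l\in\{0,\dots,L\}$ with probability proportional to $e^{-\varepsilon l}$.
2. Choose a uniform $J\subseteq[r]$ of size l and a uniform $i\notin J$.
3. Sample from $P_{J\cup\{i\}}$ and send $w^j$ to player j. The list of $w^j$ is $\bigcup_{i'\le r}N(w^j_{i'})$.
4. Test the labels of $x_i^1,\dots,x_i^t$.

This is a list game with uniform marginals and at most $n^r$ questions per player.

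Its value is at least v, since the players can label their lists by an optimal strategy for G. Its value is at most v, since players of G can simulate it. They use shared randomness to choose J, i and all coordinates other than i, and each privately chooses a neighbour $w_i^j$ of their real question.

Now let B be a box whose sides have density at least δ, and fix any strategy. Then $\Psi\ge p_0\ge\delta^t$, so $\zeta\le\varepsilon\Psi$. The probability of B is proportional to Ψ⁺, which is positive by Proposition 8(c). By parts (b) and (c), the conditional winning probability is
$$\frac Q{\Psi^+}\le\frac{v+7\varepsilon}{1-3\varepsilon}\le v+15\varepsilon.$$

Since $\tau r\ge1$, the list size is
$$O(r\lambda^{-2})\le O(r)\,\Big(\frac{22t}{\tau\varepsilon^2}\Big)^{2t}\,\delta^{-4t^2/(\tau r)}.$$
Replacing ε by ε/15 proves the theorem. ∎

## 4. Proof of Theorem 4

The lower bound follows by playing the copies independently. For the upper bound, let $\varepsilon\le1/10$ and assume
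$$\lambda\le\Big(\frac\tau{22t}(\varepsilon/s)^{2/(\tau\varepsilon)}\Big)^t.\tag{6}$$
We prove the bound $(v+7\varepsilon)^k$. Replacing ε by ε/7 then gives the theorem. We may assume that $\rho:=v+5\varepsilon<1$.

First let $k\ge1/(\varepsilon\tau)$, and fix a deterministic strategy for $(G^H)^k$. For uniformly random disjoint sets $I,J\subseteq[k]$ of sizes c and l, define
$$M(c,l)=\mathbb E_{I,J}\,\mathbb E_{P_{I\cup J}}\prod_{i\in I}V_i,\qquad\Psi_c=\sum_{l=0}^{\lfloor(k-c)/2\rfloor}e^{-\varepsilon l}M(c,l).$$
When $l=k-c$, all coordinates are live. So for each c, the strategy wins with probability at most $M(c,k-c)$.

Let $c\le c^*:=\lfloor(1-\varepsilon)k\rfloor$. Fix I of size c and the data $\xi=(x_i,w_i)_{i\in I}$. The labels that player j gives to $(x_i^j)_{i\in I}$ now depend only on that player's other $m=k-c$ questions. Hence each of the $s^c$ possible tuples a of tested labels defines a box $B_{\xi,a}$ in m coordinates. Writing $V(\xi,a)=\prod_{i\in I}V(x_i,a_i)$, we have
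$$M(c,l)=\mathbb E_{I,\xi}\sum_aV(\xi,a)\,p_l(B_{\xi,a}),\qquad M(c+1,l)=\mathbb E_{I,\xi}\sum_aV(\xi,a)\,q_l(B_{\xi,a}).$$

Put $\zeta=(\varepsilon/s)^k$. Since $m\ge\varepsilon k\ge1/\tau$, condition (6) implies (3). Apply Proposition 8(b) to each box and sum. The range of l in $\Psi_{c+1}$ is contained in its range in $\Psi_c$, so
$$\Psi_{c+1}\le\rho\,\Psi_c+2\varepsilon^k.$$
As $\Psi_0\le k$ and $\varepsilon\le\rho<1$, it follows that $\Psi_{c^*}\le3k\rho^{c^*}$.

Summing Proposition 8(a) over the boxes in the same way gives
$$M(c^*,k-c^*)\le e^{\varepsilon k/4}\Psi_{c^*}+\varepsilon^k\le4k\,e^{\varepsilon k/4}\rho^{c^*}.$$
Using $\rho^{1-\varepsilon}\le\min(1,\rho+\varepsilon)$, we conclude that
$$\limsup_{k\to\infty}\operatorname{val}\big((G^H)^k\big)^{1/k}\le e^{\varepsilon/4}\rho^{1-\varepsilon}\le v+7\varepsilon.$$

Finally, let k be arbitrary. Playing N blocks independently gives $\operatorname{val}((G^H)^k)^N\le\operatorname{val}((G^H)^{kN})$. Taking N-th roots and letting $N\to\infty$ proves the bound for this k. ∎

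## 5. Proof of Theorem 5

Write $(w,x,y,z)$ for a sample of $G^H$. Here $(x,y)\sim\mu$, and w and z are random neighbours of x and y.

For functions $f,g\ge0$, let $\operatorname{val}(f,g)$ be the maximum of $\mathbb E[f(w)g(z)V(x,y,a,b)]$. The maximum is over independent randomized answers, where the law of a depends only on $(w,x)$ and the law of b depends only on $(z,y)$.

Put $p=1/(1-\theta)$ and
$$\phi(w)=f(w)\,\mathbb E[g(z)^p\mid w]^{1/p},\qquad\psi(z)=g(z)\,\mathbb E[f(w)^p\mid z]^{1/p}.$$
The next lemma is a fortification inequality with no density assumption.

**Lemma 9.** $\ \operatorname{val}(f,g)\le(v+3\sqrt\lambda)\,\mathbb Ef\,\mathbb Eg+3\lambda^{\theta/2}(\mathbb E\phi+\mathbb E\psi)$.

*Proof.* Let $R=\lambda^{-1/(2p)}$, so that $R^{1-p}=R\sqrt\lambda=\lambda^{\theta/2}$. Let $U=\{f>\mathbb Ef/\lambda\}$ and $U'=\{g>\mathbb Eg/\lambda\}$. Both sets have measure at most λ. We split the pairs $(w,z)$ into three classes.

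*Pairs with $f(w)g(z)>R\min(\phi(w),\psi(z))$.* Every random variable $Y\ge0$ satisfies $\mathbb E[Y1_{Y>R\|Y\|_p}]\le R^{1-p}\|Y\|_p$. Apply this to $g(z)$ given w, and to $f(w)$ given z. These pairs contribute at most $\lambda^{\theta/2}(\mathbb E\phi+\mathbb E\psi)$.

*Other pairs with $w\in U$ or $z\in U'$.* Here $f(w)g(z)\le R\sqrt{\phi(w)\psi(z)}$. For any F and F′, expansion gives
$$\mathbb E[F(w)F'(z)]=\mathbb E[K_1F(x)\,K_2F'(y)]\le\mathbb EF\,\mathbb EF'+\lambda^2\|F\|_2\|F'\|_2.$$
Take $F=1_U\sqrt\phi$ and $F'=\sqrt\psi$. By Cauchy–Schwarz, the pairs with $w\in U$ contribute at most
$$R(\sqrt\lambda+\lambda^2)\sqrt{\mathbb E\phi\,\mathbb E\psi}\le\lambda^{\theta/2}(\mathbb E\phi+\mathbb E\psi).$$
The same bound holds for the pairs with $z\in U'$.

*The remaining pairs.* Put $f'=f1_{U^c}$ and $g'=g1_{U'^c}$. These pairs contribute at most
$$\mathbb E[K_1f'(x)\,K_2g'(y)\,\bar V(x,y)].$$
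Here $\bar V\in[0,1]$ is the acceptance probability of the strategy for G that samples neighbours w and z with weights f′ and g′ and answers accordingly. So $\mathbb E\bar V\le v$.

Since $\|f'\|_2\le\lambda^{-1/2}\mathbb Ef$, we have $\|K_1f'-\mathbb Ef'\|_2\le\sqrt\lambda\,\mathbb Ef$, and similarly for g′. Expanding both factors around their means bounds the contribution by $(v+2\sqrt\lambda+\lambda)\,\mathbb Ef\,\mathbb Eg$. ∎

**Tensorization.** We have $\mathbb Ef\le\|f\|_p$, and evaluation at a point is the $L^p$ norm for a point mass. So Lemma 9 implies an inequality
$$\operatorname{val}(f,g)\le\sum_{\omega\in\Omega}\kappa_\omega\|f\|_\omega\|g\|'_\omega,\qquad\sum_\omega\kappa_\omega\le v+9\lambda^{\theta/2}.\tag{7}$$
Here Ω is finite, $\kappa_\omega\ge0$, and each norm is the $L^p$ norm of a probability measure. None of these depend on f or g.

For $\omega\in\Omega^k$, use the product weights and product measures. We claim that for all $f:W_1^k\to\mathbb R_{\ge0}$, all $g:W_2^k\to\mathbb R_{\ge0}$ and every strategy,
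$$\mathbb E\Big[fg\prod_{i=1}^kV_i\Big]\le s^{\theta k}\sum_{\omega\in\Omega^k}\kappa_\omega\|f\|_\omega\|g\|'_\omega.\tag{8}$$

The case k = 0 is trivial. For the inductive step, fix the first coordinate $(w,x,y,z)$. Let $f_{w,x,a}$ be $f(w,\cdot)$ times the indicator that player 1 gives x the label a in that coordinate. Define $g_{z,y,b}$ likewise. By induction, the left side of (8) is at most
$$s^{\theta(k-1)}\sum_{\omega\in\Omega^{k-1}}\kappa_\omega\ \mathbb E\sum_{a,b}V(x,y,a,b)\,\|f_{w,x,a}\|_\omega\|g_{z,y,b}\|'_\omega.$$

Fix ω, and put $F(w)=\|f(w,\cdot)\|_\omega$ and $F'(z)=\|g(z,\cdot)\|'_\omega$. As a varies, the functions $f_{w,x,a}$ have disjoint supports. Hölder's inequality therefore gives
$$\sum_a\|f_{w,x,a}\|_\omega\le|A_1|^\theta F(w),$$
and similarly for g. So the inner expectation is at most $s^\theta\operatorname{val}(F,F')$. Applying (7) proves (8), because $\|F\|_{\omega_1}=\|f\|_{(\omega_1,\omega)}$ and likewise for F′.

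Taking $f=g=1$ in (8) gives the main inequality of the theorem.

**The degree bound.** Take
$$\theta=\frac{\varepsilon\ln(1/u)}{2\ln s},\qquad\lambda=s^{-4\varepsilon^{-1}\log_2(54/\varepsilon)}.$$
Then $s^\theta=u^{-\varepsilon/2}$ and $9\lambda^{\theta/2}\le u\varepsilon/3$. Also $1+\varepsilon/3\le u^{-\varepsilon/2}$. So the value is at most $u^{(1-\varepsilon)k}$.

**Necessity of polynomial degree.** We use the n-valued version of Feige's agreement game [Fei]. The questions are independent and uniform in [n]. The players win if both output the same pair $(j,c)\in[2]\times[n]$ and player j's question is c. Here $s=4n^2$. Also $v\le2/n$, since one player must guess the other's question.

Concatenate with any biregular graphs of left degree at most D, and play two copies. Player 1 picks a random neighbour $\hat x$ of $w_1$, and player 2 picks a random neighbour $\hat y$ of $z_2$.

- In copy 1, player 1 labels each x by $(1,x)$, and player 2 always answers $(1,\hat y)$.
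- In copy 2, player 2 labels each y by $(2,y)$, and player 1 always answers $(2,\hat x)$.

They win both copies if $\hat x=x_1=y_2=\hat y$, which has probability at least $1/(nD^2)$. With $u=2/n$ and $\varepsilon\le1/4$, the bound $u^{2(1-\varepsilon)}$ thus forces $D=\Omega(n^{1/4})=\Omega(s^{1/8})$. ∎

## 6. Proof of Theorem 2

**The games.** Gallager [Gal] showed that for some σ > 0 and infinitely many n, there is an $(n/2)\times n$ matrix over $\mathbb F_2$ with the following properties. Each column has three ones, each row has six ones, and any set of at most σn columns is linearly independent.

The row space has at most $2^{n/2}$ elements, and a Hamming ball of radius n/10 has at most $2^{0.47n}$ elements. So some $b\in\mathbb F_2^n$ is at distance more than n/10 from the row space. Regard the rows as variables, and column x as an equation with right side $b_x$.

In $G_n$, player 1 receives a random equation and answers with one of its four satisfying assignments. Player 2 receives a random variable of that equation and answers with a bit. The verifier checks consistency. Then $v\le29/30$. Call an equation–variable incidence an *edge*. By linear independence, any set of at most σn edges can be satisfied simultaneously.

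**Locating the tested edge.** Consider a fortification as in the theorem, with questions $(w,z)$ and tested edge $e^*$. We may assume that $D\le1/\delta$. Let $E(w)$ and $E(z)$ be the sets of edges incident to the two lists. Each has size at most $\Delta=6D$, and both contain $e^*$.

For a tuple u of edges, write ue for u extended by the edge e, and put
$$P(u)=\Pr[u\subseteq E(w)\cap E(z)],\qquad F_u=\Big\{e:\ P(ue)>\frac\Delta{\sigma n}P(u)\Big\}.$$
Since $\sum_eP(ue)\le\Delta P(u)$, we have $|F_u|\le\sigma n$. Fix a labelling $\Lambda_u$ of $G_n$ that satisfies every edge of $F_u$.

Let $U_0$ contain only the empty tuple, and define
$$U_{l+1}=\{ue:u\in U_l,\ e\notin F_u\},\qquad m_l=\sum_{u\in U_l}P(u).$$
Each $u\in U_l$ has $P(u)\le(\Delta/(\sigma n))^l$. At most $|W_1|\Delta^l$ tuples of length l have $P(u)>0$. Thus
$$m_{r+1}\le n^{r+1/2}\big(\Delta^2/(\sigma n)\big)^{r+1},$$
which tends to 0 as $n\to\infty$.

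Put $\beta=1/400$. Since $m_0=1$, for large n there is a first $l\le r$ with $m_{l+1}<\beta m_l$. Write $m=m_l$ and $M=\Delta^l$. Then $\beta^l\le m\le M$.

**A rectangle of high value.** Mark each $u\in U_l$ independently with probability $\gamma=\beta m/M^2\le\beta/M$. Let S be the set of w for which $E(w)$ contains a marked tuple, and define T likewise. On such a question, the player picks one such tuple u and answers according to $\Lambda_u$.

Each question contains at most M tuples of length l. Counting equal and distinct pairs of marked tuples separately, the expectation over the marking satisfies
$$\mathbb E\Pr[S\times T]\le\gamma m+\gamma^2M^2=(1+\beta)\gamma m.$$

The questions lie in $S\times T$ and the players win whenever some $u\in U_l$ satisfies both of the following:

- $u\subseteq E(w)\cap E(z)$ and $e^*\in F_u$;
- u is marked, and no other tuple contained in $E(w)$ or in $E(z)$ is marked.

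These events are disjoint for different u. The probabilities of the first condition sum to at least $m-m_{l+1}\ge(1-\beta)m$. Given the first condition, the second has probability at least $\gamma(1-2\gamma M)$. Hence
$$\mathbb E\Pr[S\times T\text{ and win}]\ge(1-3\beta)\gamma m.$$
So some marking satisfies
$$\Pr[S\times T\text{ and win}]-0.98\Pr[S\times T]\ge0.01\gamma m\ge0.01\,\beta\,(\beta/\Delta)^{2r}.$$

For this marking, the conditional value exceeds $0.98>v+1/100$. Both S and T have density at least $0.01\beta(\beta/\Delta)^{2r}$. This quantity must therefore be less than δ, which gives $D\ge c\,\delta^{-1/(2r)}$ for an absolute constant c > 0. ∎

## 7. Proof of Theorem 3

For a graph on $(W,X)$ and a set $S\subseteq W$, let $F_S$ be the density of a random neighbour of a random element of S. In the terminology of [BSVV], the graph is a **(δ,ε,ε)-fortifier** if every S of density at least δ satisfies
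$$\|F_S-1\|_1\le\varepsilon,\qquad\|F_S-1\|_2^2\le\varepsilon.$$

Concatenation with biregular fortifiers gives a (δ,O(ε))-fortification [BSVV, Theorem 1.6]. Indeed, $\mathbb E_\mu|F_S(x)F_T(y)-1|\le3\varepsilon$ by Cauchy–Schwarz. So for $\varepsilon<1/3$, the value on $S\times T$ is at most $(v+3\varepsilon)/(1-3\varepsilon)$. It remains to construct fortifiers of the stated degree.

Take a λ-expander on $(W_0,X)$ with $|W_0|=|X|$, $\lambda=\varepsilon\sqrt\delta/2$ and degree $M=O(\lambda^{-2})$. Put
$$D=\Big\lceil\frac2{\varepsilon\delta}+\frac{8\ln(1/\delta)}{\varepsilon^2}\Big\rceil,\qquad W=W_0\times[M]^D.$$
Join $(w_0,i_1,\dots,i_D)$ to the neighbours of $w_0$ numbered $i_1,\dots,i_D$. This multigraph is biregular with left degree D.

For $g:X\to\mathbb R$, let $\bar g$ and $\bar g_0$ be its neighbourhood averages on W and $W_0$. Then $\bar g=\bar g_0+Y$, where, given $w_0$, the variable Y is an average of D independent centred samples of g. Expansion, applied to the adjoint operator, gives $\|\bar g_0-\mathbb Eg\|_2\le\lambda\|g\|_2$. For S of density at least δ, we have
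$$\mathbb E[(F_S-1)g]=\mathbb E[\bar g-\mathbb Eg\mid S].$$

*The $L^2$ bound.* By orthogonality, $\|\bar g-\mathbb Eg\|_2^2\le(\lambda^2+1/D)\|g\|_2^2$. Cauchy–Schwarz and duality give
$$\|F_S-1\|_2^2\le(\lambda^2+1/D)/\delta\le\varepsilon.$$

*The $L^1$ bound.* Let $|g|\le1$. Hoeffding's lemma gives $\mathbb Ee^{uY}\le e^{u^2/(2D)}$ for all $u>0$. By Jensen's inequality,
$$u\,\mathbb E[Y\mid S]\le\ln(1/\delta)+u^2/(2D).$$
Optimizing u gives $\mathbb E[Y\mid S]\le\sqrt{2\ln(1/\delta)/D}\le\varepsilon/2$. Also $\mathbb E[\bar g_0-\mathbb Eg\mid S]\le\lambda/\sqrt\delta=\varepsilon/2$. By duality, $\|F_S-1\|_1\le\varepsilon$.

Rescaling ε completes the proof. ∎

For small ε and δ and large $|X|$, this degree matches the larger of the two lower bounds in [BSVV, Appendix B] up to a constant factor.
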